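**A SOLID STATE NMR QUANTUM COMPUTER WITHOUT RESOLVED PLANES OR AN INTER-CHAIN ERROR FLOOR**

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that a static field gradient and a uniform rf field can run any quantum circuit, to any accuracy, on all proton chains of a hydroxyapatite crystal at once, with every secular dipolar coupling and all finite pulse widths retained. The couplings between chains, which fix a minimum gate error in earlier designs, are suppressed exponentially. The planes need not be spectrally resolved, so the rf amplitude can grow more slowly than any power of the number of qubits, with a nearly optimal running time. Relaxation is not included.

Ensemble quantum computing in a crystal uses each lattice plane as a qubit and each chain of nuclei as a copy of the register. Fel'dman and Lacelle proposed such a device in hydroxyapatite [1], following the fluorapatite design of Ladd et al [2]. Their register holds about 150 planes, the ratio of a 45 kHz decoupling bandwidth to a 300 Hz splitting, although the sample has $10^8$. Their gates also neglect the couplings between different chains. Ladd et al found that these couplings broaden a recoupled line by about 1/58 of its splitting [2], and later reduced them by moving to silicon chains 15 nm apart [3]. The refined scheme of Yamaguchi et al [4] still assumes well separated chains and splittings much larger than the couplings. To keep its rf power fixed, they suggest weakening the couplings or moving the gradient. We ask whether pulse design alone can remove both the error floor and the bandwidth limit in the natural crystal, and we show that it can.

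Recent general results leave this question open. Lowest order engineering of subensembles changes the spin tensor of an interaction but keeps its spatial profile [5]. High order sequences with finite pulses exist [6,7], but the bounds of [7] involve the norm of the whole Hamiltonian, and its general time reversal takes a number of pulses exponential in the number of spins. A globally driven Ising model can simulate circuits, but with designed couplings and large polynomial overheads [8]. The closest precedents for our gate are the passband Ising gates of Jones [9] and of Ivanov and Vitanov [10], which discriminate between strong and weak couplings of a spin pair. We apply a passband to the total field of the crystal on each spin, and bound the resulting many-body error uniformly in the number of chains.

We use the lattice of [1]. The chains lie along the Zeeman field and occupy any finite subset of a triangular lattice of spacing $a=9.42$ Å. Each has $N\ge2$ protons spaced by $b=3.44$ Å. Spin $i$ lies in plane $n_i\in\{1,\dots,N\}$ and has Pauli operators $X_i,Y_i,Z_i$. In the rotating frame,

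$$H(t)=H_G+H_D+\tfrac12\sum_i\left[u_x(t)X_i+u_y(t)Y_i\right],$$

$$H_G=\frac{\Delta}{2}\sum_i(n_i+x_i)Z_i,\qquad H_D=-\frac d4\sum_{i<j}w_{ij}\,(2Z_iZ_j-X_iX_j-Y_iY_j).\tag{1}$$

Here $d/2\pi=2.95$ kHz and $w_{ij}=(b/r_{ij})^3(3\cos^2\vartheta_{ij}-1)/2$, where $r_{ij}$ and $\vartheta_{ij}$ are the length and polar angle of the internuclear vector. The splitting between planes is $\Delta$, and the $x_i$ are arbitrary unknown static offsets with $|x_i|\le1/4$. The waveform $(u_x,u_y)$ is the only control. A circuit layer consists of arbitrary gates on disjoint single qubits and adjacent pairs. Our main result is the following.

*For every $\gamma>0$ there is a constant $C_\gamma$ with this property. Let $d/N\le\Delta\le d$ and $0<\varepsilon\le1$, and take any $N$-qubit circuit of $D\ge1$ layers. There is a piecewise constant waveform, independent of the set of chains and of the offsets, whose amplitude $\Omega$ and duration $T$ satisfy*

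$$\Omega\le KN\Delta,\qquad T\le KD/\Delta,\qquad K=C_\gamma\,(ND/\varepsilon)^\gamma,\tag{2}$$

*and which, for every initial state of the crystal, leaves each chain within $\varepsilon$ in trace norm of the state that the circuit would give it.*

In particular, $\Delta=d/N$ puts the entire register inside one dipolar linewidth and gives $\Omega\le Kd$.

The geometry enters through two estimates. Around a given chain, the $l$-th hexagonal ring has at most $6l$ chains, at distances of at least $\sqrt3\,la/2$. The sum of $|w_{ij}|$ over a plane $m\ge1$ steps from spin $i$ is therefore at most

$$m^{-3}+\sum_{l\ge1}6l\left(m^2+\frac{3a^2l^2}{4b^2}\right)^{-3/2}=O(1/m),\tag{3}$$

as one sees by splitting the sum at $l=m$. The spin's own plane contributes $O(1)$, so $\sum_j|w_{ij}|=O(\log N)$. In an adjacent plane, a spin at lateral distance $\rho$ has $w=(2-\xi)/[2(1+\xi)^{5/2}]$ with $\xi=\rho^2/b^2$. This gives $w=1$ for the partner $i'$ on the same chain, $|w|<0.0131$ on the first ring, and $|w|\le(b/\rho)^3/2$ beyond it. Over that plane,

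$$\sum_{j\ne i'}|w_{ij}|\le6(0.0131)+3\left(\frac{2b}{\sqrt3\,a}\right)^3\left(\frac{\pi^2}6-1\right)<0.23.\tag{4}$$

Ordinary recoupling cannot remove these terms, because pulses that are uniform on each plane scale all couplings between two planes alike at lowest order. If the other chains are unpolarized, a full Ising gate multiplies the transverse polarization of spin $i$ by $\prod_{j\ne i'}\cos(\pi w_{ij}/2w_{ii'})$. For adjacent planes in the bulk, the first ring alone costs more than 0.12% per gate. For the next-nearest planes chosen in [1], the first ring is near the magic angle, but the six chains at $\rho=\sqrt3a$ have $|w_{ij}/w_{ii'}|=0.016$ and cost 0.19%. These losses remain with perfect pulses.

To do better in a macroscopic sample, we need a measure of error that does not grow with its width. Let $\sigma$ range over the Pauli operators of single spins along all directions. For unitaries, define

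$$|W|=\max_\sigma\|[W,\sigma]\|,\qquad\delta(V,U)=|VU^\dagger|=\max_\sigma\|V^\dagger\sigma V-U^\dagger\sigma U\|.$$

The error $\delta$ obeys the triangle inequality, and $|W_1W_2|\le|W_1|+|W_2|$. Averaging $W$ over conjugation by $1,X_i,Y_i,Z_i$ is a contraction that moves $W$ by at most $\frac34|W|$. Averaging over $\nu$ spins thus moves it by at most $\frac34\nu|W|$, and the result commutes with every operator $B$ on those spins. Hence

$$\|[W,B]\|\le\tfrac32\,\nu\,|W|\,\|B\|.\tag{5}$$

Let $g(U)$ be the least number with $|UWU^\dagger|\le g(U)|W|$ for all unitary $W$. It is submultiplicative. Iterating $V_2V_1U_1^\dagger U_2^\dagger=(V_2U_2^\dagger)\,U_2(V_1U_1^\dagger)U_2^\dagger$ gives

$$\delta(V_m\cdots V_1,\,U_m\cdots U_1)\le\sum_lg(U_m\cdots U_{l+1})\,\delta(V_l,U_l).\tag{6}$$

We have $g=1$ for a product of single spin rotations. By (5), $g\le3N/2$ for a unitary that acts separately on each chain.

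Next take a Hamiltonian made of one- and two-spin terms $h$. We say it has strength $\Lambda$ if the norms of the terms containing any one spin sum to at most $\Lambda$. Its propagator $U$ obeys

$$g(U)\le e^{6\Lambda|t|}.\tag{7}$$

Indeed, the derivative of $[W,U^\dagger\sigma U]$ is a sum of terms $i[W,U^\dagger[h,\sigma]U]$. By (5) each has norm at most $6\|h\|\,|UWU^\dagger|$, and Gronwall's inequality gives (7).

An $m$-fold nested commutator of such Hamiltonians with $\sigma$ consists of terms on at most $m+1$ spins, so by induction their norms sum to at most $m!(2\Lambda)^m$. The Dyson expansion of $U^\dagger\sigma U$ through order $k$ therefore has remainder at most $(2\Lambda t)^{k+1}$. For a Hamiltonian $\sum_\alpha f_\alpha(t)B_\alpha$ with fixed $B_\alpha$, the retained terms depend only on the time-ordered integrals of products of up to $k$ functions $f_\alpha$. If two evolutions share these integrals and both have $\Lambda t\le y$, then

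$$\delta\le2(2y)^{k+1}.\tag{8}$$

Put $Q=ND/\varepsilon\ge2$. We call an operation *available at cost* $T_0$ if, for all $p,\gamma>0$, some waveform implements it with error at most $Q^{-p}$, amplitude at most $CQ^\gamma N\Delta$ and duration at most $CQ^\gamma T_0$. The constant $C$ may depend only on $p$ and $\gamma$, and the waveform may not depend on the set of chains or the offsets. Since $\gamma$ is arbitrary, powers of $\log Q$ and fixed powers of $Q^\gamma$ are absorbed. By (6), a product of $Q^{O(1)}$ available operations whose partial products have $g\le Q^{O(1)}$ is available at the sum of their costs. The accuracy of the factors is always chosen after the product has been fixed.

The first task is to switch $H_G$ and $H_D$ independently, with either sign, using bounded rf fields. Line narrowing and magic echo sequences [11] do this at low order. To reach every order we work in a free nilpotent group, a standard device of control theory [12].

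Let $R(t)$ be the global rotation generated by the rf field alone. The toggling frame Hamiltonian $R^\dagger(H_G+H_D)R$ is a combination of three rank one and five rank two tensor operators. Regard these as formal noncommuting symbols spanning an eight-dimensional real space $E$. The Hamiltonian becomes a vector $v(R)\in E$ that does not depend on the crystal. The *signature* of a waveform is the time-ordered exponential of $\int v(R(t))\,dt$, truncated after degree $k$. Its coefficients are the integrals that enter (8). It lies in the group $G_k=\exp(L_1\oplus\dots\oplus L_k)$, where $L_1=E$ and $L_j=[L_1,L_{j-1}]$. Call a waveform cyclic if it ends with $R=1$. Signatures of cyclic waveforms multiply under concatenation. Stretching a waveform in time by $\lambda>0$ at fixed pulse areas multiplies the degree $j$ part of its signature by $\lambda^j$.

We claim that *every element of $G_k$ is the signature of a cyclic piecewise constant waveform.* Let $\mathcal C_j$ be the set of $\zeta\in L_j$ for which $e^\zeta$ is such a signature in $G_j$. Since $L_j$ is central there, concatenation and stretching make $\mathcal C_j$ a convex cone. A dense convex subset of a finite-dimensional space is the whole space, so $\mathcal C_j=L_j$ will follow from density.

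For $j=1$, a short pulse, a delay and the inverse pulse show that the closure of $\mathcal C_1$ contains every $v(R)$. If this closure were not $E$, some nonzero linear form would be nonnegative on all the $v(R)$. Their average over rotations is zero, so the form would vanish on all of them. But they span $E$, because $v(1)$ has a nonzero component in each of two inequivalent irreducible representations. Hence $\mathcal C_1=E$.

Now assume the claim for $G_{j-1}$, and take $\alpha\in L_1$ and $\beta\in L_{j-1}$. There are cyclic waveforms whose signatures in $G_j$ equal $e^{\pm\alpha}$ and $e^{\pm\beta}$ up to factors in $\exp L_j$. Repeating each of the four $m$ times gives

$$e^{m\alpha}e^{m\beta}e^{-m\alpha}e^{-m\beta}e^{m\zeta}=\exp\left(m^2[\alpha,\beta]+m\zeta\right),$$

with $\zeta\in L_j$ independent of $m$. Thus $[\alpha,\beta]+\zeta/m\in\mathcal C_j$. Such brackets span $L_j$ and occur with both signs, so $\mathcal C_j=L_j$. Any element of $G_j$ can now be reached up to a factor in $\exp L_j$ and then corrected. This proves the claim.

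The durations and amplitudes can be bounded uniformly on compact subsets of $G_k$. To see this, fix a homogeneous basis of the Lie algebra, ordered by degree. Every group element is a product of factors $e^{s\alpha}$, one for each basis vector $\alpha$, with the coefficients $s$ bounded on compact sets. Fix waveforms for $e^{\pm\alpha}$. For $\alpha\in L_j$, stretching one of them by $(1+|s|)^{1/j}$ and appending the other yields $e^{s\alpha}$ without raising the amplitude. Any global rotation can also be given a trivial signature with uniform bounds: take three pulses that produce it in unit time, and precede them by a cyclic waveform with the inverse signature.

Rescale these waveforms to a time unit $\tau$. They have duration $O_k(\tau)$ and amplitude $O_k(1/\tau)$. By (8), they implement any global rotation, $e^{-is\tau H_G}$ or $e^{-is\tau H_D}$, for $|s|\le1$, with error $O_k((\Lambda\tau)^{k+1})$. Here $\Lambda=O(N\Delta\log N)$, because $H_D$ has strength $O(d\log N)$ and $d\le N\Delta$. Take $\gamma\le1$ and $\tau=cQ^{-\gamma}/(N\Delta\log N)$. An evolution time $|t|\le2\pi/d$ needs $O(Q^3/c)$ steps, and by (7) their partial products have $g\le N^{O(1)}$, with an exponent independent of $k$. Choosing $k$ large and then $c$ small makes the total error at most $Q^{-p}$. Therefore *global rotations are available at cost $1/(N\Delta)$, and $e^{-itH_G}$ and $e^{-itH_D}$, for $|t|\le2\pi/d$, are available at cost $|t|+1/(N\Delta)$.*

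Single qubit and two-qubit gates both use the Shinnar–Le Roux construction [13,14], which we recall. Write $R_z(\theta)=e^{-i\theta Z/2}$, and let $F$ be a real trigonometric polynomial of degree $m$ with $0\le F\le1$. There are rotations $R_l$, independent of $\theta$, such that

$$P(\theta)=R_mR_z(\theta)R_{m-1}\cdots R_z(\theta)R_0$$

flips a spin with probability $F(\theta)$. Indeed, the Fejér–Riesz theorem writes $1-F$ and $F$ as squared moduli of polynomials of degree at most $m$ in $z=e^{i\theta}$. These form a unit spinor $\psi(z)=\sum_l\psi_lz^l$, whose normalization forces $\psi_m^\dagger\psi_0=0$ if $m\ge1$. Rotate $\psi_0$ onto the first basis vector and $\psi_m$ onto the second. The spinor becomes $\mathrm{diag}(1,z)$ times a unit spinor of degree at most $m-1$, and we iterate.

The Bloch vector of $P^\dagger ZP$ has $z$ component $1-2F$. It follows that $P^\dagger R_z(\varphi)P$ differs in norm from $R_z(\varphi)$ by $2|\sin(\varphi/2)|\sqrt F$, and from $R_z(-\varphi)$ by $2|\sin(\varphi/2)|\sqrt{1-F}$. We sharpen the response by replacing $F$ with the majority polynomial

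$$M_\kappa(F)=\sum_{l=\kappa}^{2\kappa-1}\binom{2\kappa-1}{l}F^l(1-F)^{2\kappa-1-l}.$$

It satisfies $M_\kappa(1-F)=1-M_\kappa(F)$. Its binomial coefficients sum to $4^{\kappa-1}$, so $M_\kappa(F)\le q[4q(1-q)]^{\kappa-1}$ for $F\le q<1/2$. With $(4\kappa-2)m$ precessions, half of them reversed, we obtain

$$\|P^\dagger R_z(\varphi)P-R_z(\pm\varphi)\|\le2|\sin(\varphi/2)|\,\sqrt q\,[4q(1-q)]^{(\kappa-1)/2}.\tag{9}$$

The upper sign holds wherever $F(\theta)\le q$, and the lower sign wherever $F(\theta)\ge1-q$.

To rotate an arbitrary set $S$ of planes, use $H_G$ for a time $2\pi/(N\Delta)$ as the precession, so that $\theta_i=2\pi(n_i+x_i)/N$. Choose

$$F(\theta)=\sum_{n\in S}\Phi(\theta-2\pi n/N),\qquad\Phi(\theta)=\left[\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\right]^2.$$

The Fejér kernel $\Phi$ has degree $N-1$, its $N$ translates sum to one, and $\Phi(2\pi x/N)\ge8/\pi^2$ for $|x|\le1/4$. Thus (9) holds for every spin with $q=0.19$, giving $R_z(-\varphi)$ on $S$ and $R_z(\varphi)$ elsewhere. A global $R_z(-\varphi)$ leaves a rotation on $S$ alone, and global rotations before and after set its axis. All factors have $g=1$, and $\kappa=O(\log Q)$ suffices. There are $O(\kappa N)$ factors, each of cost $O(1/(N\Delta))$. Different rotations on different planes need $O(\log Q)$ such operations, one for each binary digit of the three Euler angles. Hence *any layer of single qubit gates is available at cost $1/\Delta$.* No comparison between $\Delta$ and the dipolar linewidth is involved.

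For two-qubit gates, let $A$ be a set of planes $n<N$ from one residue class modulo $\mu\ge2$, and let $B$ consist of the corresponding planes $n+1$. We retain all Ising couplings between these sets:

$$H_I=\sum_{i\in A,\,j\in B}w_{ij}Z_iZ_j=\sum_{i\in A}Z_i\,(Z_{i'}+e_i),\qquad e_i=\sum_{j\in B,\ j\ne i'}w_{ij}Z_j.\tag{10}$$

By (3), the other active pairs of planes add $O(\mu^{-1}\log N)$ to the sum in (4). A suitable $\mu=O(\log N)$ therefore ensures that, for each spin of $A$ or $B$, its couplings in $H_I$ to spins other than its partner have absolute sum at most 1/4. In particular, $\|e_i\|\le1/4$.

Let $X_A=\prod_{i\in A}X_i$ and $Y_B=\prod_{j\in B}Y_j$, which are selective $\pi$ rotations. The only terms of $H_D$ that change sign under both are the $ZZ$ terms joining $A$ to $B$. Consequently,

$$H_D-X_AH_DX_A-Y_BH_DY_B+X_AY_BH_DX_AY_B=-2d\,H_I.\tag{11}$$

Evolution under each term on the left is available with either sign. For every even $k$, Suzuki's formula [15] gives a product of $O_k(1)$ exponentials of the summands that agrees with the exponential of their sum through degree $k$. Divide $e^{\mp i\pi H_I/4}$ into $r$ steps and use this formula for each. By (8) the error per step is $O_k((r^{-1}\log N)^{k+1})$. The ideal partial products are evolutions under $H_I$, which has strength 5/4, so they have $g=O(1)$. Taking $k$ large and $r=\lceil CQ^\gamma\log N\rceil$ gives any required accuracy $Q^{-p}$. Each step costs $O_k(1/\Delta)$, since $\Delta\le d$. Thus $e^{\mp i\pi H_I/4}$ is available at cost $1/\Delta$.

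We can now eliminate the couplings between chains. Between Ising periods we rotate only the planes $A$. Every $Z_j$ in $B$ is then conserved, so for each configuration of $B$ the spins of $A$ evolve independently in static fields. One period $e^{-i\pi H_I/4}$, together with $R_z(-\pi/2)$ on $A$, turns spin $i$ through

$$\theta_i=\frac\pi2\,(Z_{i'}+e_i-1).$$

This angle lies within $\pi/8$ of $0$ if the partner is up, and within $\pi/8$ of $-\pi$ if it is down, *whatever the state of the other chains*. Apply (9) with $F=\sin^2(\theta/2)$, $q=\sin^2(\pi/16)$ and $\varphi=\pi/2$. After $4\kappa-2$ periods, the operation on spin $i$ differs from $e^{-i\pi Z_iZ_{i'}/4}$ in norm by at most

$$\eta_\kappa=\sqrt2\,\sin(\pi/16)\,\sin^{\kappa-1}(\pi/8)<0.28\times(0.39)^{\kappa-1}.\tag{12}$$

Each spin of $B$ acts on all spins of $A$, so we must also bound the reaction on it. The error unitary is $W=\prod_{i\in A}W_i$. Here $W_i$ is a matrix on spin $i$ that depends on $Z_{i'}$ and $e_i$, and $\|W_i-1\|\le\eta_\kappa$ for all real $e_i\in[-1/4,1/4]$. It contains $4\kappa-2$ exponentials whose generators have derivative of norm $\pi/4$ with respect to $e_i$, so $\|W_i''\|\le(\pi\kappa)^2$. Taylor's formula with a step $\ell=\sqrt{\eta_\kappa}/4$ inside the interval gives

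$$\|W_i'\|\le2\eta_\kappa/\ell+\ell(\pi\kappa)^2/2=O(\kappa^2\sqrt{\eta_\kappa}).$$

For $\sigma$ on $A$ we have $\|[W,\sigma]\|\le2\eta_\kappa$. For $\sigma$ on $j\in B$, the commutator is bounded by the change in $W$ when $Z_j$ is reversed. The partner's factor changes by at most $2\eta_\kappa$. In each other factor $e_i$ moves by $2|w_{ij}|$, and these displacements sum to at most 1/2. All remaining spins commute with $W$. Hence, for any number of chains,

$$|W|=O(\kappa^2\sqrt{\eta_\kappa}).\tag{13}$$

It suffices to take $\kappa=O(\log Q)$. The partial products of the sequence then have $g\le e^{O(\kappa)}=Q^{O(1)}$. Therefore *the gate $\prod_{i\in A}e^{-i\pi Z_iZ_{i'}/4}$, which couples no two chains, is available at cost $1/\Delta$.*

This gate is equivalent to a controlled-NOT under single qubit rotations, and any two-qubit gate needs at most three controlled-NOTs together with such rotations [16]. Treating the $\mu$ residue classes in turn, we write the circuit as $O(D\log N)$ available operations. They act separately on each chain, so their partial products have $g\le3N/2$. The whole circuit is thus available at cost $D/\Delta$. Take $p=3$. By (5), the expectation of any observable of norm one on a chain is in error by at most $\frac32NQ^{-3}\le\varepsilon$. This completes the proof of (2).

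The result has limitations. It concerns the Hamiltonian (1), and so presumes a perfect lattice, exact rf waveforms, amplitudes well below the Larmor frequency, and times short compared with relaxation. It does not supply the polarization that ensemble computing needs [17]. The polynomials behind (9) and (12) are explicit, but the elementary decoupling waveforms come from an existence proof. We have not estimated $C_\gamma$, which may grow rapidly as $\gamma$ decreases, and we report no experiment or simulation. We therefore do not claim that a large register is practical today.

Within the model, the balance between amplitude and speed is nearly optimal. For one layer at fixed accuracy, (2) gives $\Omega T\le N^{1+o(1)}$. Conversely, *any scheme that performs every layer with $\varepsilon=1/2$, for every set of chains, within a time $T$ and an amplitude bound $\Omega\ge N\Delta\ge d$, has $\Omega T\ge N^{1-o(1)}$.*

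To prove this, consider a single chain and the $2^N$ layers that invert a subset of its spins. Distinct layers have $\delta=2$, so their implementations have $\delta\ge1$. The full Hamiltonian has strength $O(\Omega)$. Fix $\gamma>0$ and cut time into slices of length $\tau=N^{-\gamma}/\Omega$. We may assume $T/\tau\le N$, since otherwise $\Omega T>N^{1-\gamma}$ already. For each slice, record the time-ordered integrals through order $k\ge3/\gamma$ of the functions $1$, $u_x/\Omega$ and $u_y/\Omega$, with time in units of $\tau$ and to precision $N^{-3}$. All three functions are set to zero after the waveform ends. The record takes $O_k(\log N)$ bits per slice. If two waveforms have the same record, the expansion leading to (8) gives $\delta=O_k(N^{-3})$ on each slice. Then (6), with $g\le3N/2$, gives $\delta=O_k(1/N)$ overall. For large $N$ the $2^N$ records must therefore be distinct, so $\lceil T/\tau\rceil\,O_k(\log N)\ge N$. This yields $\Omega T\ge c_\gamma N^{1-\gamma}/\log N$ for every $\gamma>0$, as claimed.

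The demands on the static gradient also change. A register of $10^8$ planes at the 300 Hz splitting of [1] would span 30 GHz. With $\Delta=d/N$ any register spans 2.95 kHz, a field difference of about 0.7 Gauss, and pays with a layer time $N^{1+o(1)}/d$ when $D/\varepsilon$ is polynomial in $N$. As an intermediate case, the gradient of $2\times10^4$ Gauss/cm that [1] cites as already feasible gives $\Delta/2\pi\approx2.9$ Hz and places about 15,000 planes within 45 kHz. Readout does not need resolved lines either. The polarization of one plane is half the difference between the total polarizations measured with and without a final inversion of that plane.

The $^{31}$P spins can be included with a second rf channel, which [1] also assumes. The rotation group becomes $SU(2)\times SU(2)$. The space $E$ gains the phosphorus offsets, the phosphorus dipolar couplings and the heteronuclear couplings, of ranks $(0,1)$, $(0,2)$ and $(1,1)$. All five representations are irreducible, nontrivial and inequivalent, so the signature argument is unchanged. For phosphorus offsets of order $d$ or less, the added strength is $O(d\log N)$. The same operations are then available with the phosphorus spins idle, and (2) still holds.

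Our construction also suggests a different criterion for choosing materials. Earlier designs ask for couplings between chains that are negligible. The argument above works, with different constants, whenever the sum in (4) is bounded by a constant below one, since the two bands of precession angles then remain disjoint. Fluorapatite, with almost the same lattice constants, meets this condition as well. Finding short explicit decoupling waveforms, and treating crystals in which the two bands overlap, are natural next problems.

**REFERENCES**

[1] E.B.Fel'dman and S.Lacelle, arXiv e-print quant-ph/0108106, (2001).

[2] T.D.Ladd, J.R.Goldman, A.Dâna, F.Yamaguchi, and Y.Yamamoto, arXiv e-print quant-ph/0009122, (2000).

[3] T.D.Ladd et al, Phys.Rev.Lett. **89**, 017901, (2002).

[4] F.Yamaguchi, T.D.Ladd, C.P.Master, Y.Yamamoto, and N.Khaneja, arXiv e-print quant-ph/0411099, (2004).

[5] W.Gong, M.Votto, and S.Choi, arXiv e-print 2609.03045, (2026).

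[6] K.Khodjasteh, D.A.Lidar, and L.Viola, Phys.Rev.Lett. **104**, 090501, (2010).

[7] L.Kim and M.Marvian, arXiv e-print 2603.15502, (2026).

[8] M.Werner, arXiv e-print 2607.01227, (2026).

[9] J.A.Jones, Phys.Lett. **A316**, 24, (2003).

[10] S.S.Ivanov and N.V.Vitanov, arXiv e-print 1503.08788, (2015).

[11] J.S.Waugh, L.M.Huber, and U.Haeberlen, Phys.Rev.Lett. **20**, 180, (1968); W.-K.Rhim, A.Pines, and J.S.Waugh, Phys.Rev. **B3**, 684, (1971).

[12] H.J.Sussmann, SIAM J.Control Optim. **25**, 158, (1987); K.Beauchard, A.Busnot Laurent, and F.Marbach, arXiv e-print 2407.02127, (2024).

[13] J.Pauly, P.Le Roux, D.Nishimura, and A.Macovski, IEEE Trans.Med.Imaging **10**, 53, (1991).

[14] G.H.Low, T.J.Yoder, and I.L.Chuang, Phys.Rev. **X6**, 041067, (2016).

[15] M.Suzuki, J.Math.Phys. **32**, 400, (1991).

[16] G.Vidal and C.M.Dawson, Phys.Rev. **A69**, 010301, (2004).

[17] W.S.Warren, Science **277**, 1688, (1997).
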